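\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}

\title{Stabilizer transfer, one color class at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a compact group $\Gamma$ act continuously on a discrete set $X$, and let $f$ be a coloring of $X$ with $k$ colors.
Lei, Wang and Zhao proved that arbitrary lists of size $k$ allow a coloring whose stabilizer lies in a conjugate of the stabilizer of $f$.
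It follows that the list distinguishing number of a finite graph equals its distinguishing number.
We give a simpler proof of their theorem in full generality, by induction on $k$.
We move one color class to a minimal position, give each of its points the least color in its list, and forbid the least color at every other point.
A one-line comparison shows that every color-preserving element then stabilizes this class.
The same induction shows that identical lists minimize the number of inequivalent distinguishing colorings.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Throughout, groups act on the left, a coloring is an arbitrary function, and $[k]=\{1,\ldots,k\}$.
If $\Gamma$ acts on $X$ and $c$ is a coloring of $X$, then $\Gamma_c$ is the group of all $g\in\Gamma$ with $c(gx)=c(x)$ for every $x$.
A \emph{template} is a coloring $X\to[k]$.
Given lists $L(x)$, a coloring $c$ is \emph{legal} if $c(x)\in L(x)$ for every $x$.
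Let $\cA\subseteq\Gamma\setminus\{\id\}$ be closed under conjugation.
Following~\cite{LWZ}, call $c$ \emph{$\cA$-breaking} when $\Gamma_c$ misses $\cA$.
Let $D_{\cA}(\Gamma,X)$ be the least $k\ge1$ for which some template is $\cA$-breaking, and let $D_{\ell,\cA}(\Gamma,X)$ be the least $k\ge1$ for which lists of size $k$ always allow a legal $\cA$-breaking coloring.
Colorings that break every nonidentity element are \emph{distinguishing}.
For the automorphism group of a graph $G$, the resulting parameters are written $D(G),D_\ell(G)$ on vertices and $D'(G),D'_\ell(G)$ on edges.

Our purpose is a short proof of the main theorem of Lei, Wang and Zhao~\cite[Theorem~1.1]{LWZ}.

\begin{theorem}[Compact stabilizer transfer~\cite{LWZ}]\label{thm:compact}
Suppose that $\Gamma$ is a compact group acting continuously on a discrete set $X$, and that each $x\in X$ has a list $L(x)$ of size $k$, where $k$ is a positive integer.
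Then each template $f:X\to[k]$ satisfies
\[
\Gamma_c\le h\Gamma_fh^{-1}
\]
for some legal coloring $c$ and some $h\in\Gamma$.
Hence $D_{\ell,\cA}(\Gamma,X)=D_{\cA}(\Gamma,X)$ for each conjugacy-invariant $\cA$ with $D_{\cA}(\Gamma,X)$ finite.
The action may have a kernel, and $X$ may have any cardinality.
\end{theorem}

For finite graphs this gives $D_\ell(G)=D(G)$, and $D'_\ell(G)=D'(G)$ when $D'(G)$ is defined.
In this way~\cite{LWZ} settled the finite cases of a question of Ferrara, Flesch and Gethner~\cite{FFG} and of a conjecture of Kwa\'sny and Stawiski~\cite{KS}.
The results of~\cite{LWZ} on infinite motion and small automorphisms use Theorem~\ref{thm:compact} as an input, and we do not revisit them.

The only earlier proof we know is the one in~\cite{LWZ}.
It encodes colors as real numbers, builds a convex potential on each finite point orbit, and maximizes these potentials over the translates of $f$ by transfinite recursion.
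A convexity inequality and two summation identities then control all $k$ color classes at once.
We keep from~\cite{LWZ} the idea of ordering the lists and passing to an extremal translate.
Our observation is that one color class can be stabilized by using only the least color of each list, however the remaining points are colored from their remaining colors.
This permits induction on $k$, with the comparison~\eqref{eq:key} as the only inequality.
Potentials, convexity, summation and the decomposition into orbits are no longer needed, and infinite sets require only a routine use of Zorn's lemma.

Both of our lemmas have antecedents.
Lemma~\ref{lem:minimal} is the classical argument for minimal elements in compact ordered spaces; see Wallace~\cite{Wallace} and Ward~\cite{Ward}.
Lemma~\ref{lem:isolate} is an order-theoretic analogue of the step in Ta-Shma's proof of the Isolation Lemma~\cite{TaShma} in which lowering the weights on a lightest set makes it the unique lightest set.
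We prove both lemmas in full, and no proof below relies on a cited result.

The induction can also be run for all templates together, which gives a strengthening not stated in~\cite{LWZ}.
The \emph{translate} $g\cdot c$ is defined by $(g\cdot c)(gx)=c(x)$, and two colorings are \emph{equivalent} if one is a translate of the other.

\begin{theorem}[Simultaneous transfer]\label{thm:simultaneous}
Under the hypotheses of Theorem~\ref{thm:compact}, there are a set $\cR\subseteq[k]^X$ containing a translate of every template and legal colorings $c_f$, for $f\in\cR$, such that
\begin{equation}\label{eq:simultaneous}
g\cdot c_f=c_{f'}\quad\Longrightarrow\quad g\cdot f=f'
\qquad(f,f'\in\cR,\ g\in\Gamma).
\end{equation}
Hence, for each conjugacy-invariant $\cA$, the legal $\cA$-breaking colorings fall into at least as many equivalence classes as the $\cA$-breaking templates.
\end{theorem}

For distinguishing vertex colorings, this counting inequality was proved for finite rooted trees by Ferrara, Gethner, Hartke, Stolee and Wenger~\cite{FGHSW}, and for finite interval graphs by Immel and Wenger~\cite{IW}.
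Section~\ref{sec:compact} contains the whole proof of Theorem~\ref{thm:compact}.
Theorem~\ref{thm:simultaneous} is proved in Section~\ref{sec:simultaneous} and applied to graphs in Section~\ref{sec:graphs}.

\section{Minimal sets and stabilizer transfer}\label{sec:compact}
Let $\Gamma$, $X$ and $L$ be as in Theorem~\ref{thm:compact}.
Order the set of all colors linearly and put
\[
m(x)=\min L(x).
\]
A legal coloring $c$ \emph{marks} the set $\{x:c(x)=m(x)\}$.
Call $B\subseteq X$ \emph{minimal} if, for every $g\in\Gamma$,
\[
m(gx)\le m(x)\ \text{ for all }x\in B
\quad\Longrightarrow\quad
m(gx)=m(x)\ \text{ for all }x\in B.
\]
Write $\Gamma_B$ for the setwise stabilizer of $B$.
Each map $g\mapsto gx$ is locally constant, so $\Gamma_B$ is closed and therefore compact.

\begin{example}[Two points]
Let $\Gamma$ interchange $u$ and $v$, with $L(u)=\{1,2\}$ and $L(v)=\{2,3\}$.
The set $\{v\}$ is not minimal, and marking it gives both points color $2$.
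Its translate $\{u\}$ is minimal, and marking $\{u\}$ gives the distinct colors $1$ and $3$.
\end{example}

\begin{lemma}[Minimal translates]\label{lem:minimal}
For every $A\subseteq X$ there is $h\in\Gamma$ such that $hA$ is minimal.
\end{lemma}
\begin{proof}
For $h\in\Gamma$, define $m_h$ on $A$ by $m_h(x)=m(hx)$, and order these functions pointwise.
The set $\{g\in\Gamma:m_g\le m_h\}$ contains $h$, and it is closed because each map $g\mapsto gx$ is locally constant.
As $m_h$ runs through a chain, these sets are nested.
By compactness they have a common element $g$, and $m_g$ is a lower bound for the chain.
Zorn's lemma now gives a minimal function $m_h$.
If $m(gy)\le m(y)$ for all $y\in hA$, then $m_{gh}\le m_h$, so $m_{gh}=m_h$.
Thus $hA$ is minimal.
\end{proof}

\begin{lemma}[Isolating a class]\label{lem:isolate}
If a legal coloring $c$ marks a minimal set $B$, then $\Gamma_c\le\Gamma_B$.
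\end{lemma}
\begin{proof}
Let $g\in\Gamma_c$.
Every $x\in B$ satisfies
\begin{equation}\label{eq:key}
m(gx)\le c(gx)=c(x)=m(x).
\end{equation}
Since $B$ is minimal, equality holds throughout.
Thus $c(gx)=m(gx)$, which means that $gx\in B$.
This proves $gB\subseteq B$, and the same inclusion for $g^{-1}$ gives $gB=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
We prove the inclusion by induction on $k$, for all actions at once and allowing $X=\emptyset$.
If $k=1$, then $\Gamma_f=\Gamma$ and there is nothing to prove.

Let $k\ge2$.
Translating $f$ only conjugates $\Gamma_f$, so by Lemma~\ref{lem:minimal} we may assume that $B=f^{-1}(k)$ is minimal.
The compact group $H=\Gamma_B$ acts on $Y=X\setminus B$, and the stabilizer in $H$ of the template $f|_Y:Y\to[k-1]$ is exactly $\Gamma_f$.
By induction, there are a coloring $d$ of $Y$ from the lists $L(y)\setminus\{m(y)\}$ and an $h\in H$ with $H_d\le h\Gamma_fh^{-1}$.
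Put $c=d$ on $Y$ and $c=m$ on $B$.
Then $c$ is legal and marks $B$, so $\Gamma_c\le H$ by Lemma~\ref{lem:isolate}.
Therefore
\[
\Gamma_c\le H_d\le h\Gamma_fh^{-1},
\]
which completes the induction.

If $\Gamma_f$ misses a conjugacy-invariant family $\cA$, then so does $h\Gamma_fh^{-1}$, and hence so does $\Gamma_c$.
Thus $D_{\ell,\cA}(\Gamma,X)\le D_{\cA}(\Gamma,X)$.
The opposite inequality follows by taking every list to be $[k]$.
\end{proof}

\begin{remark}
For finite $X$, there are only finitely many functions $m_h$ in Lemma~\ref{lem:minimal}, so one of them is minimal.
The proof then applies to any group and uses neither topology nor Zorn's lemma.
\end{remark}

\section{Inequivalent colorings}\label{sec:simultaneous}
To compare different templates, we fix the minimal translates in advance.

\begin{proof}[Proof of Theorem~\ref{thm:simultaneous}]
We again use induction on $k$.
For $k=1$, take the unique template and the unique legal coloring.

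Let $k\ge2$.
By Lemma~\ref{lem:minimal}, there is a family $\cB$ of minimal sets containing exactly one translate of each subset of $X$.
For each $B\in\cB$, apply the induction hypothesis to $\Gamma_B$ acting on $X\setminus B$, with the lists $L(x)\setminus\{m(x)\}$.
Extend each resulting template by the value $k$ on $B$, and extend its legal coloring by $m$ on $B$.
Let $\cR$ consist of the extended templates, over all $B\in\cB$.
For $f\in\cR$, the associated coloring $c_f$ marks $f^{-1}(k)$.
Every template has a translate in $\cR$: first move its $k$th color class to some $B\in\cB$, and then apply a suitable element of $\Gamma_B$.

Suppose that $g\cdot c_f=c_{f'}$, and let $B,B'\in\cB$ be the sets marked by $c_f,c_{f'}$.
Every $x\in B$ satisfies
\[
m(gx)\le c_{f'}(gx)=c_f(x)=m(x).
\]
Minimality of $B$ forces equality, so $gB\subseteq B'$.
Symmetrically, $g^{-1}B'\subseteq B$.
Hence $B'=gB$, and the choice of $\cB$ gives $B'=B$ and $g\in\Gamma_B$.
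By induction, $g\cdot f$ and $f'$ agree outside $B$, and on $B$ both equal $k$.
This proves~\eqref{eq:simultaneous}.

Finally, choose one $f\in\cR$ from each equivalence class of $\cA$-breaking templates.
Taking $f'=f$ in~\eqref{eq:simultaneous} gives $\Gamma_{c_f}\le\Gamma_f$, so each $c_f$ is $\cA$-breaking.
Taking $f'\ne f$ shows that these colorings are pairwise inequivalent.
\end{proof}

\section{Graph applications}\label{sec:graphs}
As in~\cite{FGHSW,IW}, let $D(G;k)$ and $D(G;L)$ count the equivalence classes of distinguishing vertex colorings from $[k]$ and from the lists $L$, respectively.
The parameter equalities below are due to~\cite{LWZ}; the inequality is the addition.

\begin{corollary}[Graphs with finite orbits]
Let $G$ be a graph whose vertex orbits under $\Aut(G)$ are all finite, for instance a finite graph.
Every assignment $L$ of $k$-element lists satisfies
\[
D(G;L)\ge D(G;k),
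\]
and the analogous inequality holds for edge colorings.
In particular, $D_\ell(G)=D(G)$ and $D'_\ell(G)=D'(G)$, each provided that its right-hand side is finite.
\end{corollary}
\begin{proof}
The group $\Aut(G)$ is a closed subgroup of the product of the finite symmetric groups on its vertex orbits.
It is therefore compact, and it acts continuously on $V(G)$ and on $E(G)$.
Apply Theorems~\ref{thm:compact} and~\ref{thm:simultaneous} with $\cA=\Aut(G)\setminus\{\id\}$.
\end{proof}

\section{Further questions}
Lei, Wang and Zhao ask whether $D_\ell(G)=D(G)$ for every connected locally finite graph with $D(G)$ finite.
Our argument does not decide this.
Compactness is needed only for Lemma~\ref{lem:minimal}, but that lemma already fails for the two-way infinite path on $\mathbb Z$.
If $m=0$ on the negative integers and $m=1$ elsewhere, the shift $x\mapsto x-2$ shows that neither the even nor the odd integers form a minimal set.
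Lemma~\ref{lem:isolate} holds for every group, and the colors may be reordered at each step of the induction.
For which noncompact actions can the orders be chosen so that the required minimal translates exist?

\section{AI Declaration}
The proofs and the text of this paper were produced by an AI system.

\end{document}
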